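# On the integral simplicial volume of mapping tori with virtually nilpotent fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth of the integral simplicial volume of the cyclic covers of a mapping torus whose fiber is finitely covered by a nilpotent space. Such fibers include all manifolds with finite fundamental group and all infranilmanifolds. We prove that the integral filling volume of the monodromy is comparable to the logarithm of its spectral radius on the homology of a nilpotent cover. Bertolotti and Hadžiosmanović established this for tori. When the spectral radius is one, we show that the growth is at most polylogarithmic.

As applications, the integral filling volume is comparable to the minimal topological entropy on every infranilmanifold, and to the entropy of holomorphic automorphisms on simply connected Kähler manifolds.

## 1. Introduction

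Throughout, manifolds are closed, connected and oriented. The *integral simplicial volume* $\|M\|_{\mathbb Z}$ is the least $\ell^1$-norm of an integral singular cycle representing the fundamental class of $M$. It controls the Betti numbers of $M$ and the torsion in its homology. Sharp upper bounds are hard to obtain, because efficient cycles can be much smaller than any triangulation.

A basic test case is given by the cyclic covers $M_{f^k}\to M_f$ of the mapping torus of an orientation-preserving homeomorphism $f\colon M\to M$. Bertolotti and Frigerio [BF1, BF2] introduced the *integral filling volume* $\operatorname{FV}_{\mathbb Z}(f)$, which is also defined for homotopy equivalences, and proved that
$$\operatorname{FV}_{\mathbb Z}(f)=\lim_{k\to\infty}\frac{\|M_{f^k}\|_{\mathbb Z}}{k}.$$
They decided when it vanishes on surfaces. Bertolotti and Hadžiosmanović [BH] showed that on a torus it is comparable to the logarithm of the spectral radius of $f$ on first homology. They also proved its positivity for Anosov diffeomorphisms of infranilmanifolds, and asked which invariant governs its nonvanishing on other manifolds. We answer this for the following class.

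A connected space is *nilpotent* if its fundamental group is nilpotent and acts nilpotently on the higher homotopy groups. A manifold $M$ is *virtually nilpotent* if it has a nilpotent finite cover $\widehat M$. Examples are:

- all manifolds with finite fundamental group;
- all infranilmanifolds;
- all manifolds of nonnegative Ricci curvature [CG] or almost nonnegative sectional curvature [KPT].

For a self-homotopy equivalence $f$ of $M$, let $\rho(f)$ be the spectral radius of a lift of $f$ on the total homology $H_*(\widehat M;\mathbb R)$; see Section 2.2. If $M$ is simply connected or a nilmanifold, one can take $\widehat M=M$.

**Theorem 1.** *For every virtually nilpotent manifold $M$ there is a constant $C_M>0$ such that every orientation-preserving homotopy equivalence $f\colon M\to M$ satisfies*
$$\frac1{C_M}\log\rho(f)\le \operatorname{FV}_{\mathbb Z}(f)\le C_M\log\rho(f).$$

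By Kronecker's theorem, $\operatorname{FV}_{\mathbb Z}(f)$ therefore vanishes exactly when all the eigenvalues on $H_*(\widehat M;\mathbb R)$ are roots of unity. The proof also gives an error term.

**Theorem 2.** *If moreover $f$ is a homeomorphism, there is $\kappa=\kappa(f)$ such that*
$$\frac{k}{C_M}\log\rho(f)\le\|M_{f^k}\|_{\mathbb Z}\le C_M\,k\log\rho(f)+O\big((\log k)^\kappa\big).$$
*In particular, $\|M_{f^k}\|_{\mathbb Z}$ grows either linearly or at most polylogarithmically.*

Some hypothesis on $M$ is needed, since pseudo-Anosov maps acting trivially on homology have positive filling volume [BF2].

### Topological entropy

Let $h(f)$ be the topological entropy of $f$, and let $h([f])$ be its infimum over the homotopy class of $f$. We write $\asymp$ for equality up to positive factors depending only on $M$.

**Corollary 3.** *Let $f$ be an orientation-preserving self-homotopy equivalence of a virtually nilpotent manifold $M$.*

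1. *If $M$ is an infranilmanifold, then $\operatorname{FV}_{\mathbb Z}(f)\asymp h([f])$.*
2. *If $M$ and $f$ are $C^\infty$, then $\operatorname{FV}_{\mathbb Z}(f)\le C_M\,h(f)$.*
3. *If $M$ is Kähler and $f$ is a holomorphic automorphism, then $\operatorname{FV}_{\mathbb Z}(f)\asymp h(f)$.*

*Proof.* Entropy is unchanged by lifting to $\widehat M$. Thus (2) follows from Yomdin's inequality $\log\rho(f)\le h(f)$ [Yo], and (3) from the Gromov–Yomdin equality [Gr, Yo].

For (1), take $\widehat M$ to be a nilmanifold with Lie algebra $\mathfrak n$ of dimension $n$. Let $\rho_1$ be the spectral radius on $H_1(\widehat M;\mathbb R)=\mathfrak n/[\mathfrak n,\mathfrak n]$. Manning's inequality [Ma] gives $\log\rho_1\le h([f])$. The map $f$ is homotopic to an affine map [LR], whose entropy is $\sum\log^+|\lambda|$, summed over the eigenvalues on $\mathfrak n$ [Bw]. These eigenvalues are products of at most $n$ eigenvalues on $H_1$, and $H_*(\widehat M;\mathbb R)=H_*(\mathfrak n)$. So both $h([f])$ and $\log\rho(f)$ lie between $\log\rho_1$ and $n^2\log\rho_1$. ∎

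Part (3) applies, for example, to K3 surfaces, rational surfaces and Calabi–Yau manifolds.

### Methods and earlier work

The lower bound is Sauer's torsion estimate [Sa], used as in [BF1, BH] but in every degree. The new content is the upper bound.

We first replace $M$ by a simplicial virtually nilpotent group, on which a power of $f$ acts through an arithmetic group. This follows the approach of Sullivan [Su] and Wilkerson [Wi] to homotopy automorphisms. The theorem of Lubotzky, Mozes and Raghunathan [LMR], together with the geometry of rank one lattices, then reduces the problem to two estimates for unipotent elements.

The first estimate is logarithmic. Its model is the repeated halving used for Dehn twists in [BF2] and for tori in [BH]. Those arguments rely on explicit parallelograms. We instead derive the required identities from the homology of Lie algebras over polynomial rings.

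The second estimate is polylogarithmic and holds for all unipotent elements. It starts from an algorithm of Krčál, Matoušek and Sergeraert [KMS], extended to Postnikov towers in [ČKMVW]. That algorithm produces fillings with few simplices but large coefficients, and we show how to make the coefficients small.

### Open problems and further questions

The constant $C_M$ cannot depend only on the dimension. To see this, apply Proposition 3.1 to the product of an Anosov map of $T^2$ with the identity of $\#_g(S^2\times S^2)$.

**Question 4.** Is $\operatorname{FV}_{\mathbb Z}(f)$ bounded by $\sum_\lambda\log^+|\lambda|$, summed over all eigenvalues on $H_*(\widehat M;\mathbb R)$, times a constant depending only on $\dim M$ and the degree of the cover? Can one always take $\kappa=1$ in Theorem 2?

### Plan of the paper

Section 2 fixes notation, and Section 3 contains the lower bound. Section 4 deduces the upper bound from Proposition 4.5 on unipotent elements, which is proved in Section 5.

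## 2. Preliminaries

### 2.1. Integral filling volume

In a chain complex with a preferred basis, $\|z\|_{\rm fill}$ denotes the least $\ell^1$-norm of an integral chain with boundary $z$. Let $n=\dim M\geq 1$ and fix a fundamental cycle $c_M$. Set
$$\ell_M(f)=\|f_*c_M-c_M\|_{\rm fill},\qquad \operatorname{FV}_{\mathbb Z}(f)=\lim_{k\to\infty}\frac{\ell_M(f^k)}k .$$
The function $\ell_M$ is subadditive under composition. For homotopic maps $f,g$ and an $n$-cycle $z$, the prism operator gives
$$\|f_*z-g_*z\|_{\rm fill}\le(n+1)\|z\|_1.\tag{2.1}$$
For homeomorphisms, the proof of [BF2, Theorem 3] shows that
$$k\operatorname{FV}_{\mathbb Z}(f)\le\|M_{f^k}\|_{\mathbb Z}\le \ell_M(f^k)+(n+1)\|c_M\|_1.\tag{2.2}$$

### 2.2. The spectral radius

A finite cover of a nilpotent space is nilpotent and has the same rational homology. We may therefore take $\widehat M$ to correspond to a characteristic subgroup of $\pi_1(M)$. Let $\Phi$ be the deck group.

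Every self-homotopy equivalence $f$ has a lift $\widehat f$. Its spectral radius $\rho(f)$ on $H_*(\widehat M;\mathbb R)$ does not depend on the cover. It does not depend on the lift either, because the action of $\widehat f$ normalizes that of the finite group $\Phi$. We have $\rho(f^j)=\rho(f)^j$.

### 2.3. Chains on simplicial groups

For a group $\Pi$, let $C_p(\Pi)=\mathbb Z[\Pi^p]$ be the unnormalized bar complex. The differential $C_1\to C_0$ is zero, so the terms with $p\ge1$ form a direct summand.

For a simplicial group $G$, let $BG$ be the diagonal of its nerve. Let $C(G)$ be the total complex of
$$C_p(G_q),\qquad p\ge1,\quad 0\le q\le n,$$
and write $H_n(G)=H_n(C(G))$. The Eilenberg–Zilber shuffle map from $C(G)$ to the chains of $BG$ is natural and is bounded in each degree. It induces an isomorphism $H_n(G)\cong H_n(BG)$. Note that $C(G)$ involves only $G_0,\dots,G_n$ and their face maps.

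For a simplicial Lie algebra $\mathfrak g$ over $\mathbb Q$, define $H_n(\mathfrak g)$ in the same way from the Chevalley–Eilenberg complexes $\Lambda^p_{\mathbb Q}\mathfrak g_q$. A nilpotent group has the same rational homology as its Malcev completion. The rational bar complex of that completion is naturally quasi-isomorphic to the Chevalley–Eilenberg complex of its Lie algebra [SW, §5]. Hence, if $G$ is degreewise nilpotent with Malcev Lie algebra $\mathfrak g$, there is a natural isomorphism
$$H_n(G)\otimes\mathbb Q\cong H_n(\mathfrak g).\tag{2.3}$$

**Lemma 2.1.** *Let $P=U\rtimes P_0$ be a simplicial group with each $U_q$ nilpotent and uniquely divisible. Then the kernel of $H_n(P)\to H_n(P_0)$ is a $\mathbb Q$-vector space.*

*Proof.* Each $U_q$ has trivial reduced homology modulo every prime. So the kernel of the split surjection $C(P)\to C(P_0)$ is a free complex which is acyclic modulo every prime. Its homology is therefore uniquely divisible. ∎

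## 3. Lower bound

**Proposition 3.1.** *For every $i$,*
$$\operatorname{FV}_{\mathbb Z}(f)\ge\frac{1}{|\Phi|\,2^{n+2}\log(n+2)}\sum_{\lambda}\log^+|\lambda|,$$
*where $\lambda$ runs over the eigenvalues of $\widehat f$ on $H_i(\widehat M;\mathbb R)$.*

*Proof.* The transfer of singular chains has norm $|\Phi|$ and intertwines $f_*$ with $\widehat f_*$. Thus $\operatorname{FV}_{\mathbb Z}(\widehat f)\le|\Phi|\operatorname{FV}_{\mathbb Z}(f)$.

The mapping torus $E_k$ of $\widehat f^k$ satisfies Poincaré duality in dimension $n+1$ [Go]. A prism together with an optimal filling gives a fundamental cycle $z$ with $\|z\|_1\le\ell_{\widehat M}(\widehat f^k)+O(1)$. Let $S$ be the subcomplex of singular chains spanned by the simplices of $z$ and all their faces. The cap product with $z$ factors through $S$, so $H_i(E_k)$ is a direct summand of $H_i(S)$.

Each boundary matrix of $S$ has at most $2^{n+2}\|z\|_1$ columns, each of $\ell^1$-norm at most $n+2$. Hadamard's inequality for its minors gives, as in [Sa],
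$$\log|\operatorname{tors}H_i(E_k)|\le 2^{n+2}\log(n+2)\,\|z\|_1 .$$

By the Wang sequence, $H_i(E_k)$ contains the cokernel of $\widehat f_*^k-1$ on $H_i(\widehat M)$. The group $H_i(\widehat M)$ has a finite-index subgroup $B_1\oplus B_2$, with torsion-free invariant summands, such that $B_1$ carries exactly the eigenvalues that are not roots of unity. Passing to this subgroup increases the order of the torsion of the cokernel by at most the index. On $B_1$ the cokernel has order $\prod|\lambda^k-1|$.

Now let $k\to\infty$ along a sequence for which $\lambda^k\to\lambda$ for all eigenvalues of modulus one. Then $\frac1k\log\prod|\lambda^k-1|$ tends to $\sum\log^+|\lambda|$. ∎

## 4. Upper bound

The following theorem, together with Proposition 3.1 and (2.2), implies Theorems 1 and 2.

**Theorem 4.1.** *There is a constant $C_M$ such that, for every orientation-preserving homotopy equivalence $f\colon M\to M$ and some $\kappa=\kappa(f)$,*
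$$\ell_M(f^k)\le C_M\,k\log\rho(f)+O\big((\log k)^\kappa\big).$$

By subadditivity, it suffices to prove this when $k$ is a multiple of some integer depending on $f$. We may therefore replace $f$ by a power at any time.

### 4.1. A virtually nilpotent model

Choose a finite reduced simplicial set homotopy equivalent to $M$, and let $F$ be its Kan loop group. Then $F$ is cofibrant, each $F_q$ is a finitely generated free group, and $|BF|\simeq M$. Pointed homotopy classes of self-maps of $M$ correspond to homotopy classes of endomorphisms of $F$.

Let $\widehat F$ be the kernel of $F\to\pi_1(M)\to\Phi$, so that $|B\widehat F|\simeq\widehat M$. For $r\ge2$, let $\widehat F^{(r)}$ be the $r$-th term of its lower central series, and set
$$G=F/\widehat F^{(r)},\qquad K=\widehat F/\widehat F^{(r)},\qquad A=K^{\rm ab}=\widehat F^{\rm ab}.$$
Each $K_q$ is a free nilpotent group, $G/K=\Phi$, and $\pi_iA=H_{i+1}(\widehat M)$. Let $\iota\colon M\to|BG|$ be the natural map.

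**Lemma 4.2.** *If $r$ is large enough, every $n$-boundary $z$ in $M$ satisfies*
$$\|z\|_{\rm fill}\le\|\iota_*z\|_{\rm fill}+(n+1)\|z\|_1 .$$

*Proof.* Since $\widehat F$ is degreewise free and $B\widehat F$ is nilpotent, the map from $\pi_i\widehat F$ to the tower $\{\pi_i(\widehat F/\widehat F^{(r)})\}_r$ is a pro-isomorphism for every $i$. This is [BK, III.6 and IV.4–5]; the simply connected case is due to Curtis [Cu]. The same then holds for $F$ and the tower $\{F/\widehat F^{(r)}\}_r$.

A map that induces pro-isomorphisms on all homotopy groups is an isomorphism in the pro-homotopy category on each Postnikov section [AM, §4]. Let $P\supset M$ be the Postnikov section obtained by attaching cells of dimension at least $n+3$. For large $r$ we obtain a map $\pi\colon|BG|\to P$ such that $\pi\iota$ is homotopic to the inclusion.

Singular simplices of $P$ of dimension at most $n+1$ can be pushed into $M$, compatibly with faces and without moving those already in $M$. So $z$ has the same filling norm in $P$ as in $M$. The claim follows from (2.1). ∎

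Fix such an $r$. Choose cycles $c\in C_n(G)$ and $\widehat c\in C_n(K)$ representing the images of $[M]$ and $[\widehat M]$. The class $[\widehat c]$ maps to $|\Phi|[c]$.

The next lemma turns homotopy equivalences into actual automorphisms, with control on the eigenvalues.

**Lemma 4.3.** *After replacing $f$ by a power, there is an automorphism $\gamma$ of $G$ with the following properties.*

- *It induces the identity on $\Phi$ and fixes $[c]$ and $[\widehat c]$.*
- *The maps $B\gamma\circ\iota$ and $\iota\circ f$ are homotopic.*
- *Its eigenvalues on each $A_q$ have modulus at most $\rho(f)$.*

*Proof.* We may assume that $f$ is represented by an endomorphism $\phi$ of $F$ inducing the identity on $\Phi$. Let $E=F/[\widehat F,\widehat F]$. Let $W=\mathbb Z\Phi\otimes_{\mathbb ZF}I(F)$, where $I(F)$ is the augmentation ideal. The normalized complex of $W$ is a bounded complex of finitely generated free $\mathbb Z\Phi$-modules. The map $x\mapsto 1\otimes(x-1)$ embeds $A$ in $W$.

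Homomorphisms $F\to E$ over $\Phi$ have the form $x\mapsto\beta(x)\bar x$, where $\beta\colon F\to A$ is a derivation. They therefore correspond to simplicial $\mathbb Z\Phi$-linear maps $\beta\colon W\to A$, and homotopies correspond to homotopies. If $\beta_\phi$ is the map defined by $\phi$, then $\phi$ acts on $W$ and on $A$ as $1+\beta_\phi$.

The homotopy classes of maps $W\to A$ form a ring $J$, possibly without unit, whose additive group is finitely generated. Since $\phi$ is a homotopy equivalence, $1+[\beta_\phi]$ is invertible in the monoid $1+J$.

The ring $\mathbb Q\Phi$ is semisimple. So the normalized complex of $A\otimes\mathbb Q$ has an equivariant idempotent $e$, homotopic to the identity, whose image has zero differential. Choose $N$ such that $Ne$ is integral and is homotopic to $N\cdot\mathrm{id}$ over $\mathbb Z\Phi$. Since $J/NJ$ is finite, after taking a power we have $[\beta_\phi]=N[\beta]$ for some $\beta$. Thus $\beta_\phi$ is homotopic to $\beta'=(Ne)\beta$.

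As $F$ is cofibrant and $F\to E$ is a fibration, this homotopy lifts to $F$. We may therefore assume that $\beta_\phi=\beta'$.

The image of $\beta'$ lies in that of $e$. So, in each normalized degree, the characteristic polynomial of $1+\beta'$ is that of its action on rational homology, multiplied by a power of $X-1$. In particular, $1+\beta'$ has determinant $\pm1$ on each $A_q$, and its eigenvalues have modulus at most $\rho(f)$.

An endomorphism of a finitely generated nilpotent group is invertible if it is invertible on the abelianization. Hence $\phi$ induces an automorphism $\gamma$ of $G$. It fixes $[c]$ and $[\widehat c]$ because $f$ preserves the orientation. ∎

For an automorphism $\gamma$ fixing $[c]$, set $\ell(\gamma)=\|\gamma c-c\|_{\rm fill}$, computed in $C(G)$. This is a *length function*: it is subadditive and $\ell(\gamma^{-1})=\ell(\gamma)$. Lemma 4.2, inequality (2.1) and the boundedness of the shuffle map give, for $\gamma$ as in Lemma 4.3,
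$$\ell_M(f^k)\le C\,\ell(\gamma^k)+C\qquad\text{for all }k,\tag{4.1}$$
where $C$ depends only on $M$.

### 4.2. An arithmetic group

From now on we use only the levels $0\le q\le n$ and their face maps. Let $\mathfrak k$ be the Malcev Lie algebra of $K$. Put
$$I_q=\ker(\mathbb QG_q\to\mathbb Q\Phi),\qquad V_q=\mathbb QG_q/I_q^r,\qquad V=\bigoplus_qV_q,$$
and equip $V$ with the lattice spanned by the groups $G_q$.

The finite-dimensional algebra $V_q$ is a direct sum of $|\Phi|$ translates of the truncated Magnus algebra of $K_q$, which contains $\exp\mathfrak k_q$. The elements of $\exp\mathfrak k_q$ with integral Magnus coefficients are exactly those of $K_q$. Indeed, the leading term of such an element is an integral Lie element, so it can be cancelled by an element of $K_q$, and one concludes by induction.

Let $\mathbf H_1\subset\mathrm{GL}(V)$ be the $\mathbb Q$-group of degreewise algebra automorphisms that commute with the face maps and preserve every coset $g\exp\mathfrak k_q$, $g\in G_q$. By the previous paragraph, $\mathbf H_1(\mathbb Z)$ is the group of automorphisms of the truncation of $G$ that induce the identity on $\Phi$.

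The group $\mathbf H_1$ acts algebraically on $\mathfrak k$, and hence on $H_n(\mathfrak k)$. Let $\xi\in H_n(\mathfrak k)$ be the image of $[\widehat c]$ under (2.3). Let $\mathbf H$ be the identity component of the stabilizer of $\xi$, with Lie algebra $\mathfrak h$. Finally, set
$$\Gamma=\{\gamma\in\mathbf H(\mathbb Z):\ \gamma\text{ fixes }[c]\text{ and }[\widehat c]\}.$$
The group $\mathbf H(\mathbb Z)$ fixes both classes modulo torsion, and the homology groups are finitely generated. So $\Gamma$ is an arithmetic subgroup of $\mathbf H$.

**Remark 4.4.** After taking a further power of $f$, the automorphism $\gamma$ of Lemma 4.3 lies in $\Gamma$. The space $I_q^j/I_q^{j+1}$ is an equivariant quotient of $\mathbb Q\Phi\otimes A_q^{\otimes j}$. Hence the spectral radius $\rho_V(\gamma)$ of $\gamma$ on $V$ is at most $\rho(f)^r$.

The key statement is the following.

**Proposition 4.5.** *Let $u\in\Gamma$ be unipotent.*

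1. *There is $\kappa$ such that $\ell(u^m)=O((\log m)^\kappa)$.*
2. *If $u\in[\mathbf H,\mathbf H]$, then $\ell(u^m)=O(\log m)$.*

### 4.3. From unipotent elements to all elements

Choose a Levi $\mathbb Q$-subgroup $\mathbf L$ of $\mathbf H$, and put $\mathbf B=[\mathbf H,\mathbf H]\,\mathbf L$. The quotient $\mathbf H/\mathbf B$ is unipotent, so $\mathbf B$ contains every semisimple element of $\mathbf H$. The quotient $\mathbf B/[\mathbf H,\mathbf H]$ is a torus, so every unipotent element of $\mathbf B$ lies in $[\mathbf H,\mathbf H]$.

Write $\|\gamma\|$ for the maximum of $2$ and the operator norm of $\gamma$ on $V$.

**Lemma 4.6.** *Assume Proposition 4.5(2). Then there is $C$ such that $\ell(\gamma)\le C\log\|\gamma\|$ for all $\gamma\in\Gamma\cap\mathbf B$.*

*Proof.* It suffices to treat a subgroup of finite index. There is an isogeny
$$\mathbf U\rtimes(\mathbf T\times\mathbf S_1\times\dots\times\mathbf S_p)\to\mathbf B,$$
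where $\mathbf U$ is the unipotent radical, $\mathbf T$ is a torus, and the $\mathbf S_i$ are almost $\mathbb Q$-simple. The product of the intersections of $\Gamma$ with these factors has finite index in $\Gamma\cap\mathbf B$ [Bo, §8]. An isogeny is a finite morphism, so the norms of the factors of $\gamma$ are polynomially bounded in $\|\gamma\|$. We can thus treat each factor separately.

*Unipotent groups.* Let $u_1,\dots,u_d$ be a Malcev basis for the intersection of $\Gamma$ with a unipotent $\mathbb Q$-subgroup of $\mathbf B$. Every element $\nu$ of this intersection equals $\prod u_i^{m_i}$, with $|m_i|$ polynomially bounded in $\|\nu\|$. Proposition 4.5(2) gives $\ell(\nu)=O(\log\|\nu\|)$.

*The torus.* Taking logarithms of the absolute values of the characters maps $\Gamma\cap\mathbf T$, with finite kernel, onto a discrete subgroup of a Euclidean space. So its word length is $O(\log\|\gamma\|)$. On a finitely generated group, every length function is bounded by a multiple of the word length.

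*Simple factors.* The group $\Delta=\Gamma\cap\mathbf S_i$ is a lattice in $\mathbf S_i(\mathbb R)$. For a point $o$ in the symmetric space, $1+d(o,\gamma o)$ is comparable to $\log\|\gamma\|$. If $\Delta$ is cocompact, its word length is $O(1+d(o,\gamma o))$ by the Švarc–Milnor lemma. Otherwise $\mathbf S_i(\mathbb R)$ has no compact factors and $\Delta$ is irreducible. If the real rank is at least two, the same bound on word length is the theorem of [LMR].

There remains the non-cocompact case of real rank one. By [GR], $\Delta$ acts cocompactly on the complement of an invariant family of open horoballs, which we may take to be at mutual distance at least $1$. There are finitely many orbits of horoballs. The stabilizer of each has a unipotent subgroup of finite index, acting cocompactly on the horosphere.

Take $o$ outside the horoballs. Cut the geodesic from $o$ to $\gamma o$ into $O(1+d(o,\gamma o))$ segments, each of which either has length at most $1$ and avoids the horoballs, or is a complete passage through one horoball. Approximate the endpoints, within bounded distance, by orbit points $\gamma_jo$, starting with $1$ and ending with $\gamma$.

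For a short segment, $\gamma_j^{-1}\gamma_{j+1}$ lies in a fixed finite set. For a passage of length $l$, it equals $s\nu s'$, where $s,s'$ lie in a fixed finite set and $\nu$ lies in one of finitely many unipotent groups. Moreover $\log\|\nu\|=O(1+l)$. By the unipotent case, this passage contributes $O(1+l)$ to $\ell(\gamma)$. Summing over the segments proves the claim. ∎

*Proof of Theorem 4.1, assuming Proposition 4.5.* Let $\gamma\in\Gamma$ be as in Remark 4.4, with Jordan decomposition $\gamma=su$ in $\mathbf H(\mathbb Q)$. A power of the rational unipotent element $u$ lies in $\Gamma$. After taking a power of $f$, we may therefore assume that $u\in\Gamma$ and $s\in\Gamma\cap\mathbf B$.

Since $s$ is semisimple, $\log\|s^k\|\le k\log\rho_V(\gamma)+O(1)$. Hence
$$\ell(\gamma^k)\le\ell(s^k)+\ell(u^k)\le Cr\,k\log\rho(f)+O\big((\log k)^\kappa\big),$$
where $C$ is the constant of Lemma 4.6, which depends only on $M$. We conclude by (4.1). ∎

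## 5. Unipotent automorphisms

Fix a unipotent element $u=\exp D\in\Gamma$, with $D\in\mathfrak h$. We first reduce Proposition 4.5 to a statement about $K$. Part (2) is then the subject of Section 5.2, and part (1) of Sections 5.3 and 5.4.

### 5.1. Polynomial cycles

Set
$$G[t]=\exp(\mathfrak k\otimes t\mathbb Q[t])\rtimes G,\qquad K[t]=\exp(\mathfrak k\otimes t\mathbb Q[t])\rtimes K.$$
We regard their elements as polynomial functions of $t$.

The set $\log K_q$ contains a lattice of $\mathfrak k_q$. So a chain $y(t)\in C(G[t])$ specializes to a chain $y(m)\in C(G)$ for all multiples $m$ of a suitable integer. Specialization commutes with $\partial$ and does not increase the norm. Therefore *the specializations of two homologous cycles differ by boundaries of bounded filling norm*, again for all multiples of a suitable integer. The same holds for $K$.

Let $\mathcal R(G)$ be the kernel of the map $H_n(G[t])\to H_n(G)$ given by $t=0$, and define $\mathcal R(K)$ likewise. Both are $\mathbb Q$-vector spaces by Lemma 2.1. By (2.3), $\mathcal R(K)$ is the part of $H_n(\mathfrak k\otimes\mathbb Q[t])$ of positive degree in $t$. Here and below, exterior powers are taken over $\mathbb Q$, and the degrees of the factors are added.

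The automorphism $u^t=\exp(tD)$ defines homomorphisms $G\to G[t]$ and $K\to K[t]$. We obtain classes
$$y_G=[u^tc-c]\in\mathcal R(G),\qquad y_K=[u^t\widehat c-\widehat c]\in\mathcal R(K).$$
Let $\widehat\ell(u^m)$ be the filling norm of $u^m\widehat c-\widehat c$ in $C(K)$.

**Lemma 5.1.** *It suffices to prove Proposition 4.5 with $\widehat\ell$ in place of $\ell$.*

*Proof.* Decompose $y_K=y_1+\dots+y_e$ by degree, so that $y_K(it)=\sum_j i^jy_j$. By the Vandermonde determinant, there is $N_0$ such that each $N_0y_j$ is an integral combination of $y_K(t),\dots,y_K(et)$.

The image of $y_K$ in $\mathcal R(G)$ is $|\Phi|y_G$, and $\mathcal R(G)$ is uniquely divisible. Put $N=N_0|\Phi|$. Then $y_G(Nt)$ is the image of
$$\frac1{|\Phi|}\sum_jN^jy_j=\sum_{i=1}^ek_i\,y_K(it),\qquad k_i\in\mathbb Z .$$
Specializing gives $\ell(u^{Nm})\le\sum_i|k_i|\,\widehat\ell(u^{im})+O(1)$ for all multiples $m$ of a fixed integer. The other powers of $u$ are handled by subadditivity. ∎

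### 5.2. Logarithmic fillings

Call a class in $\mathcal R(K)$ *cheap* if it has a representative $y(t)$ such that $\|y(Nm)\|_{\rm fill}=O(\log m)$ for some $N\ge1$. This does not depend on the representative. If $y(Nt)$ is cheap for some $N\geq 1$, then so is $y(t)$.

The next lemma reads the parameter in binary, one digit at a time. An auxiliary variable $a$ stores the coefficients that accumulate, at no cost in norm.

**Lemma 5.2.** *Let $Z(a,t)\in H_n(\mathfrak k\otimes\mathbb Q[a,t])$ be homogeneous of degree one in $a$. Suppose that $Z(a,\tau)=0$ in $H_n(\mathfrak k\otimes\mathbb Q[a])$ for every $\tau\in\mathbb Q$. Then $Z(1,t)$ belongs to $\mathcal R(K)$ and is cheap.*

*Proof.* Let $\mathcal V$ be the space of all classes that satisfy the hypotheses and whose degree in $t$ is at most that of $Z$. It is finite-dimensional. If $Z=\sum Z_j$ is the decomposition by degree in $t$, then $Z(a,\tau)=\sum\tau^jZ_j(a,1)$. It follows that $\mathcal V$ is graded and has no part of degree zero. In particular, $Z(1,t)\in\mathcal R(K)$.

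The substitutions $t\mapsto\lambda t+\mu$ act on $\mathcal V$ by matrices that are polynomial in $\lambda$ and $\mu$. Those with $\lambda,\mu\in\mathbb Z$ form a semigroup with bounded denominators, so they preserve a lattice $\Lambda\subset\mathcal V$. Let $Z^1,\dots,Z^d$ be a basis of $\Lambda$. For $\epsilon\in\{0,1\}$, let $T_\epsilon$ be the integer matrix of the substitution $t\mapsto2t+\epsilon$.

Introduce variables $\mathbf a=(a_1,\dots,a_d)$ and the simplicial group
$$P(\mathbf a,t)=\{g\in\exp(\mathfrak k\otimes\mathbb Q[\mathbf a,t]):\ g(0,m)\in K\text{ for all }m\in\mathbb Z\}.$$
Its Malcev Lie algebra is $\mathfrak k\otimes\mathbb Q[\mathbf a,t]$. It splits as $\exp(\mathfrak k\otimes\mathfrak m)\rtimes P(t)$, where $\mathfrak m$ is the ideal generated by $\mathbf a$ and $P(t)$ consists of the elements not involving $\mathbf a$. This splitting has two consequences.

- Every element takes values in $K$ on $N\mathbb Z^d\times\mathbb Z$, for some $N$.
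- By Lemma 2.1 and (2.3), the kernel of $H_n(P(\mathbf a,t))\to H_n(P(t))$ is the part of $H_n(\mathfrak k\otimes\mathbb Q[\mathbf a,t])$ of positive degree in $\mathbf a$.

Choose an integral cycle $z(\mathbf a,t)\in C_n(P(\mathbf a,t))$ representing the element $\sum_iZ^i(a_i,t)$ of this kernel. A class of degree one in $a$ is linear under substitution of linear forms for $a$, already at the level of Lie algebra chains. Hence $z(\mathbf a,2t+\epsilon)$ and $z(T_\epsilon\mathbf a,t)$ are homologous. By hypothesis, $z(\mathbf a,0)$ is null-homologous. So there are integral chains $b_0,b_1,b\in C_{n+1}(P(\mathbf a,t))$ with
$$z(\mathbf a,2t+\epsilon)-z(T_\epsilon\mathbf a,t)=\partial b_\epsilon,\qquad z(\mathbf a,0)=\partial b .$$

Choose $N$ such that these finitely many chains specialize to chains in $C(K)$ on $N\mathbb Z^d\times\mathbb Z$. Let $C$ bound their norms. For $\mathbf a\in N\mathbb Z^d$ and $m\ge0$ we get
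$$\|z(\mathbf a,2m+\epsilon)\|_{\rm fill}\le\|z(T_\epsilon\mathbf a,m)\|_{\rm fill}+C,\qquad \|z(\mathbf a,0)\|_{\rm fill}\le C.$$
Since $T_\epsilon$ preserves $N\mathbb Z^d$, induction on the number of binary digits of $m$ gives $\|z(\mathbf a,m)\|_{\rm fill}=O(\log m)$.

For fixed $\mathbf a\in N\mathbb Z^d$, the cycle $z(\mathbf a,t)$ lies in $C(K[t])$ and is null-homologous at $t=0$. It represents $\sum a_iZ^i(1,t)\in\mathcal R(K)$. This proves the lemma for all elements of $N\Lambda$.

Finally, $Z$ has only components of positive degree in $t$. So $Z(a,N't)\in N\Lambda$ for a sufficiently divisible $N'$. Thus $Z(1,N't)$ is cheap, and so is $Z(1,t)$. ∎

**Lemma 5.3.** *If $D\in[\mathfrak h,\mathfrak h]$, then $y_K$ is cheap.*

*Proof.* Let $R$ be a polynomial ring over $\mathbb Q$. For $X\in\mathfrak h$ and $x\in R$, the map $xX$ is a derivation of $\mathfrak k\otimes R$. Let $L(xX)$ be the induced operator on homology. These operators satisfy $[L(xX),L(x'X')]=L(xx'[X,X'])$. Moreover $L(X)\xi=0$, because $\mathbf H$ fixes $\xi$. We have
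$$y_K=\sum_{j\ge1}\frac1{j!}L(tD)^j\xi ,$$
and the sum is finite because $D$ is nilpotent.

Write $D=\sum_i[X_i,X_i']$ with $X_i,X_i'\in\mathfrak h$, and set
$$Z(a,t)=\sum_iL(aX_i)L(tX_i')\,\xi+\sum_{j\ge2}\frac1{j!}L(atD)L(tD)^{j-1}\xi .$$
This class has degree one in $a$. If we set $t=\tau\in\mathbb Q$, the innermost operator in every term kills $\xi$. So $Z(a,\tau)=0$.

If we set $a=1$, the first sum becomes
$$L(tD)\xi+\sum_iL(tX'_i)L(X_i)\xi=L(tD)\xi .$$
Thus $Z(1,t)=y_K$, and Lemma 5.2 applies. ∎

### 5.3. Fillings in the circle

The *height* of a chain in a finitely generated group is the largest word length of an entry of one of its simplices. Its *size* is the number of distinct simplices that occur in it.

**Lemma 5.4.** *For each $q\ge1$ there is $\kappa$ with the following property. Let $L\ge3$, and let $z\in C_q(\mathbb Z)$ be a boundary whose height and norm are at most $L$. Then $z$ has fillings $b$ and $b'$, whose heights and norms are at most $\exp((\log L)^\kappa)$, such that*
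$$\operatorname{size}(b)\le\operatorname{size}(z)(\log L)^\kappa,\qquad \|b'\|_1\le\|z\|_1(\log L)^\kappa .$$

*Proof.* The main theorem of [KMS] gives a chain homotopy equivalence between the normalized bar complex of $\mathbb Z$ and a complex of finite rank in each degree. In each fixed degree, the maps and the homotopy are computable in time polynomial in the number of bits of the input. In particular, they send a simplex of height at most $L$ to a chain written with $(\log L)^{O(1)}$ bits.

Push $z$ to the finite-rank complex, fill it there with linearly bounded coefficients, map the filling back, and correct it by the homotopy. This gives $b$. Passing between normalized and unnormalized chains uses only fixed combinations of simplicial operators, so it does not affect the bounds.

We now reduce the coefficients of $b$. Let $\psi$ be the chain map induced by $x\mapsto2x$ on a free abelian group, and put $p(S)=\prod_{i=1}^q(S-2^i)$.

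*Claim 1. There is a natural operator $\eta\colon C_q\to C_{q+1}$ such that $p(\psi)y=\partial\eta y$ for every $q$-cycle $y$.*

We use acyclic models, in positive degrees. Suppose that a natural chain map $\theta$ vanishes in degrees less than $j$. Its value on the universal $j$-simplex is then a cycle in $C_j(\mathbb Z^j)$. Since $\psi$ acts on $H_j(\mathbb Z^j)$ as $2^j$, the map $(\psi-2^j)\theta$ is naturally homotopic to one that vanishes in degrees at most $j$. Starting with the identity and taking $j=1,\dots,q$ proves the claim. By naturality, $\eta$ increases norms and heights by at most a constant factor.

*Claim 2. Every integer $v$ can be written as $v=d_v(S)+p(S)w_v(S)$, where $d_v,w_v\in\mathbb Z[S]$ have degree $O(\log(2+|v|))$ and the absolute values of the coefficients of $d_v$ have sum $O(\log(2+|v|))$.*

Expand $v/p(S)=\sum\alpha_jS^j$. The roots of $p$ have modulus at least $2$, so $|\alpha_j|=O(|v|(2/3)^j)$. Define $w_v$ by rounding each $\alpha_j$ to a nearest integer. Then $d_v=p\cdot(v/p-w_v)$ is an integer polynomial of the required degree. The absolute values of its coefficients have sum $O(\sum_j\min\{1/2,|\alpha_j|\})$, which proves the claim.

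Write $b=\sum v_\sigma\sigma$ and set
$$b_1=\sum d_{v_\sigma}(\psi)\sigma,\qquad y=\partial\sum w_{v_\sigma}(\psi)\sigma .$$
Then $p(\psi)y=z-\partial b_1$, and $\|b_1\|_1\le\|z\|_1(\log L)^{O(1)}$ by Claim 2. The map $\psi$ is an isometry, so no factor $\psi-2^i$ decreases the norm. Hence
$$\|y\|_1\le\|p(\psi)y\|_1\le\|z\|_1+(q+2)\|b_1\|_1 .$$
By Claim 1, $b'=b_1+\eta y$ fills $z$, and it has the required norm. Its height exceeds that of $b$ by a factor at most polynomial in $2+\|b\|_1$. Enlarging $\kappa$ completes the proof. ∎

### 5.4. Polylogarithmic fillings

Call a sequence of nonnegative numbers, indexed by $m\ge3$, *small* if it is $O((\log m)^\kappa)$ for some $\kappa$. Call it *moderate* if it is bounded by the exponential of a small sequence.

For a finitely generated group $\Pi$, define three complexes $\mathcal A(\Pi)\subset\mathcal B(\Pi)\subset\mathcal C(\Pi)$ of sequences of bar chains:

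- $\mathcal C(\Pi)$ consists of the sequences with moderate height and moderate norm;
- $\mathcal B(\Pi)$ consists of those that also have small size;
- $\mathcal A(\Pi)$ consists of those that also have small norm.

**Lemma 5.5.** *Let $\Pi$ be a finitely generated torsion-free nilpotent group. Then $\mathcal B(\Pi)\subset\mathcal C(\Pi)$ induces an isomorphism on homology in all degrees, and $\mathcal A(\Pi)\subset\mathcal B(\Pi)$ does so in positive degrees.*

*Proof.* We use induction on the Hirsch length. The statement is clear for the trivial group. Otherwise, choose a central extension $1\to Z\to\Pi\to Q\to1$ with $Z\cong\mathbb Z$ and $Q$ torsion-free. Consider the Hochschild–Serre double complex of homogeneous chains
$$B_{p,q}=\mathbb Z\big[(Q^{p+1}\times\Pi^{q+1})/\Pi\big].$$
Define the height of a generator $(x_0,\dots,x_p;g_0,\dots,g_q)$ to be the largest word length among the elements $x_i^{-1}x_j$, $x_0^{-1}\bar g_j$ and $g_i^{-1}g_j$. For $\mathcal X\in\{\mathcal A,\mathcal B,\mathcal C\}$, let $\mathcal X(B)$ be the corresponding double complex of sequences.

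Inserting $\bar g_0$ in front of $x_0$ contracts the $p$-direction onto $C_q(\Pi)$. This operator preserves all three growth conditions. So the total complex of $\mathcal X(B)$ computes the homology of $\mathcal X(\Pi)$.

Now fix $p$ and normalize $x_0=1$. This gives
$$B_{p,\bullet}=\bigoplus_{Q^p}\mathbb Z[\Pi^{\bullet+1}/Z].$$
Choose a set-theoretic section $s\colon Q\to\Pi$ whose word length is linearly bounded. The $Z$-equivariant retraction $g\mapsto g\,s(\bar g)^{-1}$, together with the prism homotopy, makes each summand homotopy equivalent to $C_\bullet(Z)$. These operators are bounded in norm and in size. They increase heights at most polynomially, because $Z$ is at most polynomially distorted in $\Pi$.

We can therefore compute the first page of the spectral sequence by applying Lemma 5.4 to each summand. We use $b'$ for $\mathcal A$, and $b$ for $\mathcal B$ and $\mathcal C$. The result is
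$$E^1_{p,0}=\mathcal X_p(Q),\qquad E^1_{p,1}=\mathcal X'_p(Q),\qquad E^1_{p,q}=0\quad(q\ge2),$$
where $\mathcal A'=\mathcal B'=\mathcal B$ and $\mathcal C'=\mathcal C$. In the middle formula we use the isomorphism $H_1(Z)\cong\mathbb Z$, $[v]\mapsto v$. The reason that $\mathcal A'=\mathcal B$ is that a moderate integer $v$ is represented by the single simplex $[v]$, of moderate height. Since $Z$ is central, $d^1$ is the bar differential of $Q$.

We obtain Gysin sequences
$$H_{j+1}\mathcal X(Q)\to H_{j-1}\mathcal X'(Q)\to H_j\mathcal X(\Pi)\to H_j\mathcal X(Q)\to H_{j-2}\mathcal X'(Q),$$
which are compatible with the inclusions. The inductive hypothesis and the five lemma prove both assertions. ∎

### 5.5. Proof of Proposition 4.5

By Lemma 5.1, it suffices to bound $\widehat\ell(u^m)$.

Suppose that $u\in[\mathbf H,\mathbf H]$. Then $D\in[\mathfrak h,\mathfrak h]$, so Lemma 5.3 gives $\widehat\ell(u^{Nm})=O(\log m)$ for some $N$. Subadditivity yields part (2).

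For part (1), let $\mathcal A(K)\subset\mathcal C(K)$ be the total complexes formed from the positive-degree parts of $\mathcal A(K_q)\subset\mathcal C(K_q)$, for $0\le q\le n$. By Lemma 5.5, this inclusion is a quasi-isomorphism.

Choose $b\in C_{n+1}(K)$ with $\partial b=u\widehat c-\widehat c$. Since $u$ is unipotent, the word length of $u^i(g)$ grows at most polynomially in $i$, for each $g\in K_q$. So the sequence $(u^m\widehat c-\widehat c)_m$ is a cycle in $\mathcal A(K)$. It is the boundary of the element
$$\Big(\sum_{i=0}^{m-1}u^ib\Big)_m\in\mathcal C(K).$$
It is therefore a boundary in $\mathcal A(K)$. This says that $\widehat\ell(u^m)=O((\log m)^\kappa)$ for some $\kappa$. ∎
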